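\documentclass[letterpaper,12pt]{article}

\usepackage{palatino}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{natbib}
\bibpunct[ ]{(}{)}{,}{a}{}{,}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{RSK in last passage percolation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dauvergne, Nica and Vir\'ag proved that the melon map, a form of RSK for cadlag functions, is an isometry and a bijection. We give a short, self-contained proof. Positive mass placed at the best times for jumping between two adjacent lines is collected no matter which of the two lines carries it. Moving such mass upwards again and again produces the melon, by monotone convergence.

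The argument also describes the domain of the bijection by explicit inequalities.
\end{abstract}

\tableofcontents

\section{Introduction}

The Robinson--Schensted--Knuth (RSK) correspondence rearranges the weights of a last passage model without changing distances from the bottom boundary to the top one. This fact underlies the construction of the directed landscape in \citet{DOV}. \citet{DNV}, henceforth DNV, established it in a setting that contains ordinary, dual and continuous RSK, and showed that in infinite time the rearrangement is a bijection. This paper gives a simpler proof of their main theorem and of its companion about the inverse map.

An \textbf{environment} is an $n$-tuple $f=(f_1,\dots,f_n)$ of cadlag functions $[0,\infty)\to\R$ without negative jumps. We set $f_i(0^-)=0$ and count $f_i(0)\ge 0$ as a jump. The space of environments is $\sD^n$. We picture $n$ horizontal lines with line $1$ at the top, and give an interval on line $i$ the \textbf{mass}
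$$
df([x,y]\times\{i\})=f_i(y)-f_i(x^-).
$$
Mass extends additively to finite unions of bounded intervals. It can be negative, but the mass of a single point cannot.

For nondecreasing vectors $\bx,\by\in[0,\infty)^k$, the \textbf{last passage value} $f[\bx\to\by]$ is the largest mass covered by $k$ essentially disjoint up-right paths, the $j$th of which runs from $(x_j,n)$ to $(y_j,1)$. Details are in Section \ref{S:paths}. Two environments are \textbf{isometric}, written $f\sim g$, if these values agree for all $k,\bx,\by$. With $t^k=(t,\dots,t)$, the \textbf{melon} $Wf$ is defined by
\begin{equation}\label{E:W}
Wf_1(t)+\dots+Wf_k(t)=f[0^k\to t^k],\qquad k=1,\dots,n.
\end{equation}

For $1\le i<n$, a path that jumps from line $i+1$ to line $i$ at time $t$ earns the \textbf{reward}
$$
h_i(t)=h_i^f(t)=f_{i+1}(t)-f_i(t^-),
$$
see \eqref{E:length}. Let $\sD^n_\uparrow$ be the set of environments with $h_i\le0$ for all $i$. Let $\sD^n_{\downarrow-}$ be the set of environments in which, for each $k\le n$, the bottom $k$ lines are a local limit of optimizers from $0^k$ to $t^k$ along some sequence $t\to\infty$. Its closure under uniform convergence on $[0,\infty)$ is $\sD^n_\downarrow$.

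\begin{theorem}[DNV, Theorem 1.1]\label{T:W}
The map $W$ sends $\sD^n$ to itself, and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Isometry.} $Wf\sim f$ for every $f\in\sD^n$.
\item \textbf{Idempotence.} $WW=W$.
\item \textbf{Image.} $W(\sD^n)=\sD^n_\uparrow$.
\item \textbf{Bijection.} $W$ maps $\sD^n_\downarrow$ bijectively onto $\sD^n_\uparrow$.
\end{enumerate}
\end{theorem}

Part (i) is stated here in its strong form, for any number of paths, as in Proposition 3.12 of DNV.

To invert $W$, let $R_tf$ be the environment obtained by discarding the mass after time $t$ and applying the rotation $(x,i)\mapsto(t-x,n+1-i)$. Put $M_t=R_tWR_t$.

\begin{theorem}[DNV, Theorem 1.2]\label{T:M}
For every $f\in\sD^n$, the limit $Mf=\lim_{t\to\infty}M_tf$ exists uniformly on compact sets and lies in $\sD^n$. The map $M$ has the following properties.
\begin{enumerate}[label=(\roman*)]
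\item \textbf{Isometry.} $Mf\sim f$ for every $f\in\sD^n$.
\item \textbf{Idempotence.} $MM=M$.
\item \textbf{Image.} $M(\sD^n)=\sD^n_\downarrow$.
\item \textbf{Bijection.} $M:\sD^n_\uparrow\to\sD^n_\downarrow$ is the inverse of $W:\sD^n_\downarrow\to\sD^n_\uparrow$.
\end{enumerate}
\end{theorem}

Along the way we obtain a description of $\sD^n_\downarrow$ that does not mention paths.

\begin{prop}\label{P:domain}
An environment lies in $\sD^n_\downarrow$ if and only if
\begin{equation}\label{E:domain}
\sup_{t\ge0}h_i(t)=\limsup_{t\to\infty}h_i(t),\qquad i=1,\dots,n-1.
\end{equation}
\end{prop}

So the two sides of the bijection mirror each other. In $\sD^n_\uparrow$ each reward is bounded by its initial value $h_i(0^-)=0$, and in $\sD^n_\downarrow$ by its upper limit at infinity. The sufficient condition in Proposition 1.3 of DNV is the case in which both sides of \eqref{E:domain} are infinite.

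The proof has one geometric ingredient: a jump can be slid to a time with a better reward, provided that no other path is in the way. Now add positive mass at times where $h_i$ is maximal. If it is put on line $i$, an optimizer collects it by jumping early. If it is put on line $i+1$, an optimizer collects it by jumping late. The two resulting environments are therefore isometric. Whenever $h_i$ is positive somewhere, line $i+1$ carries mass of this kind, and we move it up. Only a finite amount can ever be moved on a bounded interval, so the process converges to an element of $\sD^n_\uparrow$ isometric to $f$. That element has to be $Wf$.

\subsection*{Background}

Definition \eqref{E:W} goes back to the theorem of \citet{Greene}. The two-line move is the transform of \citet{Pitman}, whose iterates were studied by \citet{BBO}. The closest proofs to ours are those of \citet{DOV}, for continuous functions, and of DNV. We keep their plan of reaching the melon through two-line isometries, but justify each step differently.
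\begin{itemize}
\item DNV prove the two-line isometry for one path by a computation with running suprema, in their appendix. They extend it in turn to half-open endpoints, to several paths and to $n$ lines (their Corollary 3.6, Lemma 3.7 and Proposition 3.8). Lemma \ref{L:exchange} below treats all of these at once, and never evaluates a last passage value.
\item They reach $\sD^n_\uparrow$ through a particular sorting word and identities between its subwords (their Lemmas 3.10, 3.13 and 3.14). We apply the moves in any order and use the convergence of a bounded positive series.
\item They analyze $M$ with a quadrangle inequality and semi-infinite quasi-optimizers. We need neither. The existence of $M$ follows from the fact that $W$ only moves mass upwards.
\end{itemize}
The sorting word does give something that our argument does not, namely that $\binom n2$ moves suffice. Theorems \ref{T:W} and \ref{T:M} do not depend on this. From DNV we also borrow the compactness argument for optimizers and the small tilt used in Section \ref{S:image}.

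The mass that we move is known in queueing theory as unused service. Transferring it between two servers is the coupling of \citet{TW}, as explained in Section 2.6 of \citet{MP}. For integer matrices, moving mass between adjacent rows until nothing can move is the condensation of \citet{DK}; see also \citet{vL}. In that setting, invariance of Greene's statistics under crystal operators is classical; see Section 6 of \citet{IMS}. Inverse Pitman transforms of infinite random paths appear in \citet{LLP}. We have not seen Proposition \ref{P:domain} stated before.

The other known route to the isometry is determinantal. It proves an identity for lattice polymers, from which the last passage statements are obtained by taking limits. See \citet{NY}, \citet{D}, and \citet{C}, which includes a proof by Matveev based on the Desnanot--Jacobi identity. \citet{DS} use that identity for a related isometry. No result from any of these works is used below.

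\section{Paths across cadlag functions}\label{S:paths}

Everything is trivial for one line, so we assume $n\ge2$.

\subsection{Definitions}

A \textbf{path} from $(x,n)$ to $(y,m)$ is a set $\bigcup_{i=m}^n[z^i,z^{i-1}]\times\{i\}$, where $x=z^n\le\dots\le z^{m-1}=y$. Regrouping the increments shows that its mass is
\begin{equation}\label{E:length}
f_m(y)-f_n(x^-)+\sum_{i=m}^{n-1}h_i(z^i).
\end{equation}

A \textbf{disjoint $k$-tuple} from $\bx$ to $\by$ consists of paths from $(x_j,n)$ to $(y_j,1)$, $j=1,\dots,k$, which are ordered from left to right and have finite pairwise intersections. Write $z^i_j$ for the time at which path $j$ enters line $i$, with $z^n_j=x_j$ and $z^0_j=y_j$. The condition says that each path leaves each line no later than the next path enters it:
\begin{equation}\label{E:interlace}
z^i_1\le z^{i-1}_1\le z^i_2\le z^{i-1}_2\le\dots\le z^i_k\le z^{i-1}_k,\qquad i=1,\dots,n.
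\end{equation}
We use the same letter $\pi$ for the tuple, for the array $(z^i_j)$ and for the union of the paths. Its \textbf{length} is $|\pi|_f=df(\pi)$, so a point lying on several paths counts once. Then $f[\bx\to\by]=\sup_\pi|\pi|_f$, with $\sup\emptyset=-\infty$, and an \textbf{optimizer} is a tuple attaining the supremum.

Each $\pi$ is a disjoint union of at most $nk$ closed intervals. Hence, whenever a tuple from $\bx$ to $\by$ exists,
\begin{equation}\label{E:Lip}
\big|f[\bx\to\by]-g[\bx\to\by]\big|\le 2nk\max_i\sup_{t\le y_k}|f_i(t)-g_i(t)|.
\end{equation}
So isometry classes, like $\sD^n$ itself, are closed under uniform convergence on compact sets.

\subsection{Two geometric facts}

Since there are no negative jumps, $f_i$ is upper semicontinuous and $t\mapsto f_i(t^-)$ is lower semicontinuous. In particular, each $h_i$ is upper semicontinuous.

\begin{lemma}[Compactness]\label{L:compact}
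In any nonempty closed set of disjoint $k$-tuples from $\bx$ to $\by$, the tuples of maximal length form a nonempty compact set.
\end{lemma}

\begin{proof}
The arrays satisfying \eqref{E:interlace} form a compact set, so it is enough to show that length is upper semicontinuous. On line $i$, a tuple covers the closed interval $[z^i_1,z^{i-1}_k]$ minus the open gaps $(z^{i-1}_j,z^i_{j+1})$. The mass of a closed interval is upper semicontinuous in its endpoints. The mass of an open interval is lower semicontinuous. This remains true when the interval shrinks to a point, since its mass can then only accumulate at $0$ or at the mass of that point.
\end{proof}

\begin{lemma}[Sliding]\label{L:slide}
Let $\pi$ be a disjoint tuple and let $1\le i<n$. Suppose that one of the points $(w,i)$, $(w,i+1)$ lies on path $j$ and that the other is not in $\pi$. Then replacing $z=z^i_j$ by $w$ gives a disjoint tuple $\pi'$ with the same endpoints, and
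$$
|\pi'|_f\ge|\pi|_f+h_i(w)-h_i(z).
$$
Here $w<z$ if the vacant point is $(w,i)$, and $w>z$ otherwise.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.1]
\draw[gray] (0,1)--(9,1) node[right,black]{line $i$};
\draw[gray] (0,0)--(9,0) node[right,black]{line $i+1$};
\draw[very thick] (0.2,0)--(1,0)--(1,1)--(2.8,1);
\draw[very thick] (2,0)--(6,0)--(6,1)--(7.5,1);
\draw[very thick] (6.8,0)--(8.2,0)--(8.2,1)--(8.8,1);
\draw[very thick,dashed] (4,0)--(4,1)--(6,1);
\node[below] at (4,0) {$w$};
\node[below] at (6,0) {$z$};
\end{tikzpicture}
\caption{Sliding a jump back to a vacant point}
\label{F:slide}
\end{figure}

\begin{proof}
Suppose that $(w,i)$ is vacant, so that $z^{i+1}_j\le w<z$; see Figure \ref{F:slide}. By \eqref{E:interlace}, the earlier paths have moved from line $i+1$ to line $i$ by time $w$. As they miss $(w,i)$, they also leave line $i$ before time $w$. The later paths do not reach line $i+1$ before time $z$. Therefore $\pi'$ satisfies \eqref{E:interlace}. It gains the previously vacant set $[w,z)\times\{i\}$. It loses $(w,z]\times\{i+1\}$, except that a later path may still cover the point $(z,i+1)$, whose mass is nonnegative. So the length changes by at least
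$$
\big(f_i(z^-)-f_i(w^-)\big)-\big(f_{i+1}(z)-f_{i+1}(w)\big)=h_i(w)-h_i(z).
$$
The other case is the same picture rotated. The tuple gains $(z,w]\times\{i+1\}$ and loses $[z,w)\times\{i\}$, except possibly the point $(z,i)$, which gives the same bound.
\end{proof}

\section{The melon}\label{S:melon}

\subsection{Moving mass between two lines}

The next lemma is the source of the isometry.

\begin{lemma}[Exchange]\label{L:exchange}
Let $g\in\sD^n$ and $1\le i<n$. Let $\mu$ be a locally finite positive measure carried by the set $Z$ of times at which $h_i^g$ attains its global maximum. Form $g^+$ by adding $\mu$ to line $i$ of $g$, and $g^-$ by adding $\mu$ to line $i+1$. Then $g^+\sim g^-$.
\end{lemma}

\begin{proof}
Freeze all entries of a disjoint tuple other than $z^i_1,\dots,z^i_k$, and let $\mathcal C$ be the closed set of tuples with these frozen entries. It suffices to show that the maximal length over $\mathcal C$ is the same in $g^+$ and in $g^-$.

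Every $\pi\in\mathcal C$ visits the pair of lines $i,i+1$ at the same set of times, $U=\bigcup_j[z^{i+1}_j,z^{i-1}_j]$. So if $L$ is the maximal $g$-length over $\mathcal C$, then in both $g^+$ and $g^-$ all lengths over $\mathcal C$ are at most $L+\mu(U)$.

Among the $\pi\in\mathcal C$ with $|\pi|_g=L$, use Lemma \ref{L:compact} to pick one minimizing $\sum_jz^i_j$. It contains $(w,i)$ for every $w\in Z\cap U$. Otherwise it would contain $(w,i+1)$, and Lemma \ref{L:slide} would move a jump back to $w$ at no loss in $g$-length. Hence $|\pi|_{g^+}=L+\mu(U)$. In the same way, one maximizing $\sum_jz^i_j$ contains $(w,i+1)$ for every $w\in Z\cap U$, and has $g^-$-length $L+\mu(U)$.
\end{proof}

Given $f\in\sD^n$ and $1\le i<n$, let
$$
s(t)=\max_{[0,t]}h_i.
$$
The maximum is attained, and $s$ is right-continuous, because $h_i$ is upper semicontinuous. Also, $s$ is nondecreasing and $s(0)=f_{i+1}(0)\ge0$. Call $w$ a \textbf{record} of $h_i$ if $h_i(w)=s(w)$. The \textbf{Pitman transform} $\sigma_if$ is obtained from $f$ by replacing $(f_i,f_{i+1})$ with $(f_i+s,f_{i+1}-s)$.

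\begin{lemma}\label{L:Pitman}
We have $\sigma_if\in\sD^n$ and $\sigma_if\sim f$.
\end{lemma}

\begin{proof}
Let $\mu$ be the measure with $\mu([0,t])=s(t)$. For $r>0$, let $T_r$ be the first time at which $h_i\ge r$, if there is one. Then $T_r$ is a record, and $T_r\le t$ exactly when $r\le s(t)$. So $\mu$ is the image of Lebesgue measure under $r\mapsto T_r$, and is carried by the records.

With the convention $h_i(0^-)=s(0^-)=0$, we have
$$
h_i(t)=h_i(t^-)+f_{i+1}(t)-f_{i+1}(t^-)\le s(t^-)+f_{i+1}(t)-f_{i+1}(t^-),
$$
so no jump of $s$ exceeds the corresponding jump of $f_{i+1}$. Removing $\mu$ from line $i+1$ of $f$ therefore leaves an environment $g\in\sD^n$. Its reward $h_i^g=h_i-s$ is nonpositive and vanishes at the records. Now apply Lemma \ref{L:exchange}, in which $g^-=f$ and $g^+=\sigma_if$.
\end{proof}

\subsection{Convergence to the melon}

Write $S_kf=f_1+\dots+f_k$.

\begin{lemma}\label{L:top}
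For $f\in\sD^n$ and $k\le n$ we have $S_kf(t)\le f[0^k\to t^k]$. Equality holds if $f\in\sD^n_\uparrow$, so $W$ fixes $\sD^n_\uparrow$ pointwise.
\end{lemma}

\begin{proof}
The tuple with $z^i_j=0$ for $i\ge j$ and $z^i_j=t$ for $i<j$ covers the top $k$ lines on $[0,t]$, together with some points at time $0$. This gives the inequality.

In any tuple $\pi$ from $0^k$ to $t^k$, \eqref{E:interlace} forces $z^i_j=t$ for $i<j$. Thus on a line $i<j$, path $j$ covers only the point $(t,i)$, which path $i$ covers as well. So we can stop each path $j$ at $(t,j)$ without changing the union. If $f\in\sD^n_\uparrow$, then by \eqref{E:length} the $j$th stopped path has mass at most $f_j(t)$. The stopped paths overlap in finitely many points, each of nonnegative mass, so $|\pi|_f\le S_kf(t)$.
\end{proof}

\begin{prop}\label{P:converge}
For every $f\in\sD^n$ we have $Wf\in\sD^n_\uparrow$ and $Wf\sim f$. Moreover, $S_kWf-S_kf$ is nonnegative and nondecreasing for each $k$.
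\end{prop}

\begin{proof}
Take any sequence $i_0,i_1,\dots$ in which each of $1,\dots,n-1$ occurs infinitely often. Set $f^0=f$ and $f^{m+1}=\sigma_{i_m}f^m$, and let $s_m$ be the running maximum used in step $m$. This step adds $s_m$ to the partial sum $S_{i_m}$ and leaves the other partial sums alone. By Lemmas \ref{L:top} and \ref{L:Pitman},
$$
S_kf(t)+\sum_{\ell<m:\;i_\ell=k}s_\ell(t)=S_kf^m(t)\le f^m[0^k\to t^k]=f[0^k\to t^k].
$$
Hence $\sum_ms_m(t)<\infty$ for every $t$. The $s_m$ are nonnegative and nondecreasing, so $f^m$ converges uniformly on compact sets to some $g\in\sD^n$, and each $S_kg-S_kf$ is nonnegative and nondecreasing. By \eqref{E:Lip}, $g\sim f$.

Along the steps with $i_m=i$ we have $h_i^{f^m}(t)\le s_m(t)\to0$, so $g\in\sD^n_\uparrow$. Finally, definition \eqref{E:W} depends only on the isometry class, so $Wf=Wg=g$ by Lemma \ref{L:top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:W}(i)--(iii)]
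By Proposition \ref{P:converge}, $Wf\sim f$ and $W$ maps into $\sD^n_\uparrow$. By Lemma \ref{L:top}, it is the identity there.
\end{proof}

\section{The bijection}\label{S:bijection}

\subsection{Existence of the inverse}

Write $B_kf=f_{n-k+1}+\dots+f_n$ for the sum of the bottom $k$ lines. Rotation takes disjoint tuples to disjoint tuples, reversing their order. So \eqref{E:W} becomes
\begin{equation}\label{E:Mt}
B_kM_tf(t)-B_kM_tf(x^-)=f[x^k\to t^k],\qquad 0\le x\le t.
\end{equation}
Rotating this definition and Proposition \ref{P:converge} gives three facts.
\begin{enumerate}[label=(R\arabic*)]
\item $M_tf$ is determined by the last passage values of $f$ with endpoints in $[0,t]$.
\item $M_tf$ and $f$ have the same last passage values for endpoints in $[0,t]$.
\item $B_kM_tf-B_kf$ is nonnegative and nondecreasing on $[0,t]$.
\end{enumerate}
For (R3), note that $S_kWR_tf-S_kR_tf$ is the distribution function of a positive measure, and that rotation preserves positivity.

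\begin{lemma}\label{L:M}
As $t\to\infty$, $M_tf$ converges uniformly on compact sets to some $Mf\in\sD^n$. We have $Mf\sim f$, and $Mf$ depends only on the isometry class of $f$.
\end{lemma}

\begin{proof}
Let $T\le t\le u$. By (R1) and (R2), $M_tf=M_tM_uf$. Applying (R3) to $M_uf$ gives
$$
0\le B_kM_tf-B_kM_uf\le B_kM_tf(T)-B_kM_uf(T)\qquad\text{on }[0,T].
$$
In particular, $B_kM_tf(T)$ is nonincreasing in $t$. It is at least $B_kf(T)$ by (R3), so it converges. The display then shows that $M_tf$ is uniformly Cauchy on $[0,T]$. The remaining claims follow from (R2) with \eqref{E:Lip}, and from (R1).
\end{proof}

\subsection{The image}\label{S:image}

Consider a tuple $\pi$ from $0^k$ to $t^k$, with $k\le n$. By \eqref{E:interlace}, $z^i_j=0$ whenever $i\ge n-k+j$, and the smallest of the other entries is the \textbf{exit time}
$$
e(\pi)=z^{n-k}_1.
$$
Before this time, $\pi$ covers exactly the bottom $k$ lines. Thus $f\in\sD^n_{\downarrow-}$ means that for each $k$, along some sequence $t\to\infty$, there are optimizers from $0^k$ to $t^k$ whose exit times tend to infinity.

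For $x\le t$, changing the forced zeros to $x$ is a bijection from the tuples with $e(\pi)\ge x$ to the tuples from $x^k$ to $t^k$. It deletes precisely $[0,x)$ from each of the bottom $k$ lines, and so lowers the length by $B_kf(x^-)$. Using \eqref{E:Mt} at $0$ and at $x$, we get
\begin{equation}\label{E:defect}
B_kM_tf(x^-)-B_kf(x^-)=f[0^k\to t^k]-\max_{\pi:\,e(\pi)\ge x}|\pi|_f.
\end{equation}

\begin{lemma}\label{L:image}
For $f\in\sD^n$, the following are equivalent:
\begin{enumerate}[label=(\alph*),nosep]
\item $f\in\sD^n_\downarrow$;
\item $Mf=f$;
\item $f$ satisfies \eqref{E:domain}.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a) implies (b).} If $f\in\sD^n_{\downarrow-}$, then for each $k$ and $x$ the right side of \eqref{E:defect} vanishes along a sequence $t\to\infty$. Hence $Mf=f$. By \eqref{E:Mt} and \eqref{E:Lip}, the maps $M_t$ are Lipschitz for the uniform distance, with a constant depending only on $n$. So the same holds for $M$, and its fixed points form a closed set.

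\medskip
\noindent\textbf{(b) implies (c).} Fix $1\le i<n$ and $w<x\le t$, and take $k=n-i$. Let $\pi$ attain the maximum in \eqref{E:defect}. Its first path contains $(w,i+1)$, and $(w,i)$ is vacant. Sliding $z^i_1=e(\pi)\ge x$ back to $w$ shows that the right side of \eqref{E:defect} is at least $h_i(w)-\sup_{z\ge x}h_i(z)$. The left side tends to $0$ as $t\to\infty$. So $h_i(w)\le\sup_{z\ge x}h_i(z)$ for all $x>w$, which is \eqref{E:domain}.

\medskip
\noindent\textbf{(c) implies (a).} For $\epsilon>0$, let $g_i(t)=f_i(t)+\epsilon\,i\,t/(1+t)$. Then $g\to f$ uniformly as $\epsilon\to0$, so it suffices to show that $g\in\sD^n_{\downarrow-}$. We have $h_i^g(t)=h_i^f(t)+\epsilon\,t/(1+t)$. By \eqref{E:domain}, for every $T$,
$$
\max_{[0,T]}h_i^g<\limsup_{t\to\infty}h_i^f(t)+\epsilon=\limsup_{t\to\infty}h_i^g(t).
$$
Therefore each $h_i^g$ has arbitrarily late records.

Fix $k$. For each $t$, choose a $g$-optimizer from $0^k$ to $t^k$ for which the sum of all the $z^i_j$ is largest, and put $z^i_{k+1}=\infty$. For $1\le i<n$, no record $w$ of $h_i^g$ can satisfy
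$$
z^i_j<w<\min(z^{i-1}_j,z^{i+1}_{j+1}).
$$
Indeed, $(w,i)$ would lie on path $j$ and $(w,i+1)$ would be vacant, so Lemma \ref{L:slide} would move $z^i_j$ forward to $w$ at no loss. Consequently, as $t\to\infty$, we have $z^i_j\to\infty$ provided that $z^{i-1}_j\to\infty$ and $z^{i+1}_{j+1}\to\infty$.

Start from $z^0_j=t$ and $z^i_{k+1}=\infty$. Take $j=k,k-1,\dots,1$ in turn, and for each $j$ induct upwards on $i$. This gives $z^i_j\to\infty$ for all $i<n-k+j$. In particular, the exit time $z^{n-k}_1$ tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:M}, Theorem \ref{T:W}(iv) and Proposition \ref{P:domain}]
Lemma \ref{L:M} gives the existence and the isometry of $M$, and Lemma \ref{L:image} contains Proposition \ref{P:domain}. Both $W$ and $M$ preserve isometry classes and are constant on each class. Hence
$$
MM=M,\qquad MW=M,\qquad WM=W.
$$
By the first identity, the image of $M$ is its set of fixed points, which is $\sD^n_\downarrow$ by Lemma \ref{L:image}. By the other two, $MWf=Mf=f$ for $f\in\sD^n_\downarrow$, and $WMf=Wf=f$ for $f\in\sD^n_\uparrow$.
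\end{proof}

\end{document}
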